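# A short proof of the extremal-rate theorem for parabolic semigroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cruz-Zamorano and Zarvalis characterized the parabolic semigroups of the upper half-plane whose orbits escape at the slowest possible rate $\sqrt t$. Their criteria involve the Herglotz data of the generator $G$, the square root of the Koenigs function $h$, and the hyperbolic distance. We derive all three from one identity,
$$\lim_{t\to\infty}\frac{t}{\phi_t(z)^2}=\angle\lim_{w\to\infty}\frac{h(w)}{w^2}=\angle\lim_{w\to\infty}\frac1{2wG(w)},$$
valid for every non-elliptic semigroup with Denjoy–Wolff point $\infty$. Its proof uses only the Herglotz representation and monotonicity along vertical lines. The same argument gives the sharp $\sqrt n$ law for the iterates of any parabolic self-map of zero hyperbolic step.

## 1. Introduction

### Notation

Let $\mathbb H$ be the upper half-plane, with hyperbolic distance
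$$d=\frac12\log\frac{1+\rho}{1-\rho},\qquad \rho(z,w)=\left|\frac{z-w}{z-\bar w}\right|.$$
We write $z=x+iy$. The symbol $\angle\lim$ denotes a limit at $\infty$ within every cone
$$\Gamma_M=\{x+iy:\ y\ge1,\ |x|\le My\},\qquad M>0.$$
A holomorphic function $q$ on $\mathbb H$ is *conformal at infinity* if $\angle\lim q(w)/w\in\mathbb C\setminus\{0\}$.

A *Pick function* is a holomorphic map $G:\mathbb H\to\mathbb H\cup\mathbb R$. It has a unique Herglotz representation [1, Ch. 3]
$$G(z)=\alpha z+\beta+\int_{\mathbb R}\frac{1+sz}{s-z}\,d\mu(s),\tag{1}$$
where $\alpha\ge0$, $\beta\in\mathbb R$, and $\mu$ is a finite positive measure. Put $m=\int(1+s^2)\,d\mu\in[0,\infty]$.

Throughout, *semigroup* means a non-elliptic continuous one-parameter semigroup $(\phi_t)$ of holomorphic self-maps of $\mathbb H$ with Denjoy–Wolff point $\infty$. By the Berkson–Porta theorem [2], these are exactly the flows
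$$\partial_t\phi_t(z)=G(\phi_t(z)),\qquad \phi_0(z)=z,$$
of Pick functions $G\not\equiv0$.

One has $\angle\lim\phi_1(w)/w=e^\lambda$ with $\lambda\ge0$, and the semigroup is *parabolic* if $\lambda=0$. A *Koenigs function* of a parabolic semigroup is a univalent solution of $h\circ\phi_t=h+t$. The semigroup has *zero hyperbolic step* if $d(\phi_t(z),\phi_{t+1}(z))\to0$ for all $z$. See [6] for this background.

### Previous results

Betsakos [3] proved that $\liminf|\phi_t(z)|/\sqrt t>0$ for parabolic semigroups of zero hyperbolic step. Such a semigroup is *of extremal rate* if $|\phi_t(z)|/\sqrt t$ has a limit in $(0,\infty)$. The following statement collects the main results of [9], namely its Theorems 4.5, 4.7, 5.11 and 6.1 and the three theorems of its introduction.

**Theorem A (Cruz-Zamorano and Zarvalis).** *Let $(\phi_t)$ be a parabolic semigroup of zero hyperbolic step, with generator* (1) *and Koenigs function $h$. The following are equivalent, where conditions involving $z$ may be required for one $z$ or for all $z$.*

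- (a) *The semigroup is of extremal rate.*
- (b) $\limsup_{t\to\infty}|\phi_t(z)|/\sqrt t<\infty$.
- (c) *The Herglotz data satisfy*
$$\alpha=0,\qquad \int s^2\,d\mu<\infty,\qquad \beta=\int s\,d\mu.\tag{H}$$
- (d) $\angle\lim wG(w)\in(-\infty,0)$.
- (e) *For some $c\in\mathbb C$, the function $\sqrt{h-c}$ is conformal at infinity.*
- (f) *The quantity $d(i,\phi_t(z))-\frac14\log t$ has a finite limit.*
- (g) $\limsup_{t\to\infty}\big(d(i,\phi_t(z))-\frac14\log t\big)<\infty$.

*In this case $\phi_t(z)/\sqrt t\to i\sqrt{2m}$, the limit in* (d) *is $-m$, and the limit in* (f) *is $\frac14\log(2m)$. Conversely, every Pick function $G\not\equiv0$ satisfying* (H) *generates a parabolic semigroup of zero hyperbolic step and extremal rate.*

The only earlier proof I know is that of [9]. It has three main parts.

- For (b)⇒(c), it obtains non-tangential convergence from Bracci's results on speeds [5], and then estimates the real and imaginary parts of the orbit separately.
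- For (c)⇒(a), it uses an invariant-sector argument and the theorem that slopes do not depend on the starting point [6, Theorem 17.5.1].
- For (a)⇒(e), it uses the Betsakos–Karamanlis criterion for angular derivatives [4], two lemmas on subdomains of the slit plane, and a case analysis of hyperbolic distances.

Earlier, Elin, Khavinson, Reich and Shoikhet [11, Theorem 12] deduced the asymptotics of orbits from the angular asymptotics of $h'$, *assuming* that an orbit converges non-tangentially. The main difficulty is to control an orbit that is not known to stay in a cone.

### What is new

We resolve this difficulty with an elementary one-sided estimate, (5) below, which holds in the whole half-plane. It replaces all three parts of the earlier proof. It also gives the following stronger statement, with no assumption on the type or step of the semigroup.

**Theorem 1.** *Let $(\phi_t)$ be a semigroup with generator* (1), *and let $h$ be a primitive of $1/G$. There is a number $a\in[0,\infty)$ such that, for every $z\in\mathbb H$,*
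$$\lim_{t\to\infty}\frac{t}{\phi_t(z)^2}=\angle\lim_{w\to\infty}\frac{h(w)}{w^2}=\angle\lim_{w\to\infty}\frac1{2wG(w)}=-\frac a2.\tag{2}$$
*There exist $c\in\mathbb C$ and a holomorphic $q$ with $q^2=h-c$. For every such pair and every $z\in\mathbb H$, the following dichotomy holds.*

| | | $a>0$ | $a=0$ |
|---|---|---|---|
| (i) | $\lim \phi_t(z)/\sqrt t$ | $i\sqrt{2/a}$ | $\infty$ |
| (ii) | $\angle\lim wG(w)$ | $-1/a$ | $\infty$ |
| (iii) | condition (H) | holds, and $m=1/a$ | fails |
| (iv) | $\angle\lim q(w)/w$ | $\pm i\sqrt{a/2}$ | $0$ |
| (v) | $\lim\big(d(i,\phi_t(z))-\frac14\log t\big)$ | $\frac14\log(2/a)$ | $+\infty$ |

*If $a>0$, the semigroup is parabolic of zero hyperbolic step.*

**Theorem 1 contains Theorem A.** Differentiating $h\circ\phi_t=h+t$ at $t=0$ shows that a Koenigs function is a primitive of $1/G$. By the table, each of (a)–(g) is equivalent to $a>0$, and the limits have the stated values. The converse assertion follows from rows (iii) and (i) and the last sentence of Theorem 1.

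The table also shows that $\limsup$ may be replaced by $\liminf$ in (b) and (g). Betsakos's lower bound follows from row (i) and is not used in the proof.

Sections 2 and 3 prove Theorem 1. Section 4 applies the same lemma to discrete iteration.

## 2. The key lemma

We use one classical property of Pick functions. If $F$ is a Pick function and $a\ge0$ is the linear coefficient in its Herglotz representation, then
$$\operatorname{Im}F(z)\ge a\operatorname{Im}z,\qquad \angle\lim F(z)/z=a.\tag{3}$$
The inequality holds because the kernel in (1) has positive imaginary part. The limit follows by dominated convergence, since
$$\frac{1+sz}{z(s-z)}=1+\frac{1+z^2}{z(s-z)}$$
tends to $0$ for each $s$ and has modulus at most $1+2|z|/y$, which is bounded on $\Gamma_M$.

**Lemma 2.** *Let $F$ and $a$ be as in* (3), *and let $h'=-F$. Then $\angle\lim h(w)/w^2=-a/2$. Moreover, if points $z_t\in\mathbb H$ satisfy $h(z_t)/t\to1$ as $t\to\infty$ through the reals or the integers, then*
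$$t/z_t^2\to-a/2.$$

*Proof.* Put $k(z)=h(z)+az^2/2$, so that $k'(z)=az-F(z)$.

*Step 1: inside a cone.* By (3), for each $\varepsilon>0$ there is $C$ such that $|k'(w)|\le\varepsilon|w|+C$ on the convex set $\Gamma_M$. Integrating along the segment from $i$ to $z\in\Gamma_M$ gives $|k(z)-k(i)|\le(|z|+1)(\varepsilon|z|+C)$. Thus
$$k(z)=o(|z|^2)\qquad(z\to\infty,\ z\in\Gamma_M),\tag{4}$$
which is the first assertion.

*Step 2: moving up into a cone.* By (3),
$$\partial_y\operatorname{Re}k=-\operatorname{Im}k'=\operatorname{Im}F-ay\ge0.$$
For any $z=x+iy\in\mathbb H$, the point $z^*=x+i(1+|z|)$ lies vertically above $z$. Hence $\operatorname{Re}k(z)\le\operatorname{Re}k(z^*)$, that is,
$$\operatorname{Re}h(z)\le\frac a2(y^2-x^2)+\operatorname{Re}k(z^*).\tag{5}$$
Now $z^*\in\Gamma_1$ and $|z|\le|z^*|\le1+2|z|$. So $k(z^*)$ is bounded when $z$ is bounded, and by (4) it is $o(|z|^2)$ as $z\to\infty$ in $\mathbb H$, with no restriction on the approach.

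*Step 3: conclusion.* For large $t$ we have $\operatorname{Re}h(z_t)\ge t/2$. By (5), $z_t=x_t+iy_t$ tends to $\infty$, and
$$0<t\le a(y_t^2-x_t^2)+o(|z_t|^2).$$
If $a=0$, this says that $t/z_t^2\to0$.

If $a>0$, it forces $x_t^2-y_t^2\le\frac12|z_t|^2$ for large $t$, that is, $x_t^2\le3y_t^2$. So $z_t$ eventually lies in $\Gamma_2$, and Step 1 gives
$$\frac{t}{z_t^2}=\frac{t}{h(z_t)}\cdot\frac{h(z_t)}{z_t^2}\to-\frac a2.\qquad\blacksquare$$

## 3. Proof of Theorem 1

By the open mapping theorem, $G$ either maps into $\mathbb H$ or is a nonzero real constant. Hence $F=-1/G$ is a Pick function, and $h'=-F$. Let $a$ be as in (3).

Fix $z$ and write $z_t=\phi_t(z)=x_t+iy_t$. Since $\frac{d}{dt}h(z_t)=h'(z_t)G(z_t)=1$, we have $h(z_t)=h(z)+t$. Lemma 2 and (3) now give (2). It remains to read off the table.

**Rows (i) and (ii).** These restate (2). The sign in (i) is determined by $z_t\in\mathbb H$.

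**Row (iii).** This is the classical test for a Pick function to be the Cauchy transform of a finite measure (compare [1, Ch. 3] and [9, Theorem 4.7]). We include the proof. If $\alpha=0$ and $m<\infty$, the identity $\frac{1+sz}{s-z}=\frac{1+s^2}{s-z}-s$ and dominated convergence give
$$iyG(iy)=iy\Big(\beta-\int s\,d\mu\Big)-m+o(1)\qquad(y\to\infty).\tag{6}$$
So (H) implies $iyG(iy)\to-m$. By row (ii), $a>0$ and $m=1/a$.

Conversely, let $a>0$. Then $iyG(iy)$ is bounded as $y\to\infty$, and hence so is
$$y\operatorname{Im}G(iy)=\alpha y^2+\int\frac{y^2}{s^2+y^2}(1+s^2)\,d\mu(s).$$
Thus $\alpha=0$, and $m<\infty$ by monotone convergence. Now (6) forces $\beta=\int s\,d\mu$.

**Row (iv).** We first check that $q$ exists. A difference quotient of $h$ is an average of $1/G$ over a segment. It is nonzero, because $1/G$ has negative imaginary part or is a nonzero constant. So $h$ is univalent (this is the Noshiro–Warschawski argument). Since $\mathbb H$ is not conformally equivalent to $\mathbb C$, the function $h$ omits a value $c$, and $h-c$ has a holomorphic square root.

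For any $c$ and $q$ with $q^2=h-c$, (2) gives $\angle\lim(q(w)/w)^2=-a/2$. This settles the case $a=0$. If $a>0$ and $R$ is large, $q(w)/w$ maps the connected set $\Gamma_M\cap\{y\ge R\}$ into the union of two disjoint discs about $\pm i\sqrt{a/2}$. It therefore stays in one disc and converges to its centre. The sign does not depend on $M$, because the cones are nested.

**Row (v).** As $w\to\infty$ in $\mathbb H$,
$$d(i,w)=\frac12\log\frac{(|w+i|+|w-i|)^2}{4\operatorname{Im}w}=\frac12\log\frac{|w|^2}{\operatorname{Im}w}+o(1).$$
Therefore, as in [9, §6],
$$d(i,z_t)-\frac14\log t=\frac12\log\frac{|z_t|}{\sqrt t}+\frac12\log\frac{|z_t|}{y_t}+o(1).$$
The second term on the right is always nonnegative, and by row (i) it tends to $0$ when $a>0$. Row (i) also gives the limit of the first term in both cases.

**The type of the semigroup.** Let $a>0$. Both $z_t/\sqrt t$ and $z_{t+1}/\sqrt t$ tend to $i\sqrt{2/a}\in\mathbb H$. Since $d$ is invariant under dilations, $d(z_t,z_{t+1})\to0$, so the step is zero. Applying (3) to $\phi_1$ gives $e^\lambda\le y_{t+1}/y_t\to1$, so $\lambda=0$. $\blacksquare$

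This completes the proof of Theorem 1, and hence of Theorem A.

**Remark 3 (the principal branch).** Suppose that $a>0$, that $h(\mathbb H)\subset\mathbb C\setminus(-\infty,0]$, and that $q=\sqrt h$ is the branch with positive real part. Taking $w=iy$ shows that the sign in row (iv) is negative. Thus
$$\lim_{t\to\infty}\frac{\phi_t(z)}{\sqrt t}=\Big(\angle\lim_{w\to\infty}\frac{\sqrt{h(w)}}{w}\Big)^{-1}.$$
The formula in the October 2025 version of [9, Theorem 5.11] has an additional factor $i$, which should be omitted. For example, $h(w)=-w^2$ gives $\sqrt{h(w)}=-iw$ and $\phi_t(z)=\sqrt{z^2-t}\sim i\sqrt t$.

**Remark 4 (the disc).** Let $|\tau|=1$ and $\zeta_t=\tau(z_t-i)/(z_t+i)$. Then
$$|\zeta_t-\tau|=\frac2{|z_t+i|},\qquad 1-|\zeta_t|^2=\frac{4y_t}{|z_t+i|^2}.$$
Row (i) therefore gives, for every $a\ge0$,
$$\lim\sqrt t\,|\zeta_t-\tau|=\lim\sqrt t\,(1-|\zeta_t|)=\sqrt{2a}.$$
This contains [9, Lemma 7.1], which is the only dynamical input to the corollary on composition operators in that paper.

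## 4. The same lemma for discrete iteration

Extremal rates of iterates were studied in [10] for hyperbolic maps and for parabolic maps of positive step. For zero step, [9] notes that no universal lower bound on the rate was known. Christodoulou and Zarvalis [7, Theorem D] subsequently proved
$$d(z,f^n(z))\ge\frac{\log n}{4+\varepsilon}-C(z,\varepsilon)$$
for non-elliptic maps whose Koenigs domain is not the whole plane. For maps of zero step, Lemma 2 removes both the $\varepsilon$ and the hypothesis on the Koenigs domain.

Let $f:\mathbb H\to\mathbb H$ be holomorphic, without fixed points, and with Denjoy–Wolff point $\infty$. It need not be univalent. Wolff's lemma gives $\operatorname{Im}f(z)\ge\operatorname{Im}z$, so $G(z)=f(z)-z$ is a Pick function without zeros. Represent $G$ by (1), and put $F=-1/G$ and $a=\angle\lim F(w)/w$.

**Theorem 5.** *Suppose that $f$ has zero hyperbolic step, that is, $d(f^n(z),f^{n+1}(z))\to0$ for all $z$. Then, for every $z\in\mathbb H$,*
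$$n/f^n(z)^2\to-a/2.$$
*If $G$ satisfies* (H), *then*
$$\frac{f^n(z)}{\sqrt n}\to i\sqrt{2m},\qquad d(i,f^n(z))-\frac14\log n\to\frac14\log(2m).$$
*Otherwise, both $|f^n(z)|/\sqrt n$ and $d(i,f^n(z))-\frac14\log n$ tend to $+\infty$. In either case there are $c,C>0$, depending on $f$ and $z$, such that*
$$|f^n(z)|\ge c\sqrt n,\qquad d(z,f^n(z))\ge\frac14\log n-C\qquad(n\ge1).$$

The case in which (H) holds is closely related to the monotone central limit theorem [12] and to the slope results of [8], and I claim no novelty for that case. To my knowledge, the dichotomy and the unconditional lower bounds are new.

*Proof.* Let $z_n=f^n(z)=x_n+iy_n$ and $\delta_n=|G(z_n)|/(2y_n)$. Since
$$\rho(z_{n+1},z_n)=\frac{|G(z_n)|}{|G(z_n)+2iy_n|}\ge\frac{\delta_n}{1+\delta_n},$$
the hypothesis gives $\delta_n\to0$.

Every point $w$ of the segment $[z_n,z_{n+1}]$ has $\operatorname{Im}w\ge y_n$, so $\rho(w,z_n)\le\delta_n$. By the Schwarz–Pick lemma (or trivially, if $F$ is constant),
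$$|F(w)-F(z_n)|\le\delta_n\big|F(w)-\overline{F(z_n)}\big|\le\delta_n\big(|F(w)-F(z_n)|+2|F(z_n)|\big).$$
Hence $|F(w)/F(z_n)-1|\le2\delta_n/(1-\delta_n)$ on the segment, once $\delta_n<1$.

Let $h$ be a primitive of $1/G=-F$. Then
$$h(z_{n+1})-h(z_n)=\int_0^1\frac{F(z_n+uG(z_n))}{F(z_n)}\,du\longrightarrow1.$$
Averaging gives $h(z_n)/n\to1$, and Lemma 2 yields $n/z_n^2\to-a/2$.

The proofs of rows (i) and (v) used only this limit, and rows (ii) and (iii) concern only the Pick function $G$. These four rows therefore hold with $f^n$ in place of $\phi_t$, and they give the remaining assertions. $\blacksquare$

The map $f(z)=z-1/z$ has zero step and $m=1$, so both lower bounds have the sharp order.
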